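\documentclass{article}

\title{A Short Proof of Marstrand's Theorem\\ for Sets with Optimal Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Stull proved that Marstrand's projection theorem holds for every planar set with an optimal Hausdorff oracle. This class contains the analytic sets and the sets of equal Hausdorff and packing dimension. His proof, like its later extensions, rests on a method of N.~Lutz and Stull for reconstructing a point from its projection.

In this paper, we prove Stull's theorem, in full generality, without that method. We show that the measure which gives mass $2^{-K^A(q)}$ to each rational point $q$ can take the place of a Frostman measure when $A$ is optimal. The theorem then follows by multiplying two explicit integrable functions. The only facts about Kolmogorov complexity that we need are Kraft's inequality and its converse. The same argument recovers the Kaufman-type exceptional set estimates of Fiedler--Stull and Fiedler--Jing.
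\end{abstract}

\section{Introduction}

The effective dimension $\dim(x)$ of a point $x\in\R^n$ is the lower growth rate of the number of bits needed to describe $x$ as the precision increases \cite{Lutz03, Mayordomo02}. Once oracles are allowed, it determines the Hausdorff dimension of every set $E\subseteq\R^n$. This is the point-to-set principle of J.~Lutz and N.~Lutz \cite{LutLut18}:
\begin{equation}\label{eq:p2s}
\dim_H(E)=\min_{A\subseteq\N}\,\sup_{x\in E}\,\dim^A(x).
\end{equation}
The oracles attaining the minimum are the \textit{Hausdorff oracles} for $E$.

Since (\ref{eq:p2s}) assumes nothing about $E$, it is a natural tool for extending classical theorems beyond the analytic sets. Write $p_\theta(x_1,x_2)=x_1\cos\theta+x_2\sin\theta$. Marstrand's projection theorem \cite{Marstrand54} states that an analytic set $E\subseteq\R^2$ satisfies
\begin{equation}\label{eq:marstrand}
\dim_H(p_\theta E)=\min\{\dim_H(E),1\}\quad\text{for almost every }\theta\in[0,\pi].
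\end{equation}
Under the continuum hypothesis, this fails for some sets, by an example of Davies \cite{Davies79}. On the other hand, N.~Lutz and Stull \cite{LutStu18} proved (\ref{eq:marstrand}) for all sets of equal Hausdorff and packing dimension. Stull \cite{Stull22} then unified the two positive results. He introduced \textit{optimal} Hausdorff oracles, showed that sets of both kinds have them, and proved that every set with an optimal Hausdorff oracle satisfies (\ref{eq:marstrand}).

The work in Stull's proof is done by a lower bound on the complexity of a projected point, which he quotes from \cite{LutStu18}. The proof of that bound has four ingredients:
\begin{enumerate}
\item a machine which searches a fiber of $p_\theta$ for a point of low complexity;
\item a lower bound on the complexity of the other points of the fiber, obtained by recovering $\theta$ from two of its points;
\item an auxiliary oracle, depending on the point and the precision, which lowers the complexity of the point in a controlled way;
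\item repeated use of the symmetry of information in Euclidean space.
\end{enumerate}
The later treatments known to us follow the same scheme. They include the exceptional set estimate of Fiedler and Stull \cite{FieStu24}, its extension to $k$-planes by Fiedler and Jing \cite{FieJin26}, and the projection lemmas of Cs\"ornyei and Stull \cite[Section 2.3]{CsoStu26}.

In this paper, we give a proof of Stull's theorem which uses none of these ingredients. It also does not use conditional complexity, algorithmically random directions, or the point-to-set principle. The idea is as follows. A Frostman measure on an analytic set supplies points of finite potential at which a given integrable function is finite. An optimal oracle $A$ does nearly as well with the measure $\sum_q2^{-K^A(q)}\delta_q$ on the rational points. It supplies a point $x\in E$ of finite potential such that a given integrable function grows slowly along rational approximations to $x$. We apply this to the sum of two functions. The first compares the mass of a strip with its average over all directions, and the second compares a power of the width of the strip with its mass. In their product the mass of the strip cancels, and the theorem follows.

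Several of the ideas we use are known. The angular integral is Kaufman's \cite{Kaufman68}, and averaging the mass of a strip through a point is standard in the study of projected measures (see, e.g., \cite{HunKal97}). The earlier work closest in spirit is that of Orponen \cite{Orponen21}, who used a discretized form of Kaufman's method, with pigeonholing, for sets of equal Hausdorff and packing dimension. Lemma \ref{lem:coding} is a variant of the coding theorem of Case and J.~Lutz \cite{CasLut15}, and effective dimension is treated as the local dimension of a universal outer measure in \cite{LutLut20}. Potentials were related to algorithmic randomness by Reimann \cite{Reimann08} and by Miller and Rute \cite{MilRut15}, and the use of integrable functions as tests goes back to Levin and G\'acs (see \cite{Gacs05}). Our contribution is the use of optimality in the form of Lemma \ref{lem:frostman}, and the derivation of the projection theorem from it.

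The paper is organized as follows. Section \ref{sec:prelim} collects the standard facts we need. Section \ref{sec:optimal} proves the substitute for Frostman's lemma, and Section \ref{sec:marstrand} proves Stull's theorem. The remaining material is not used in that proof. Section \ref{ssec:general} treats $k$-planes and exceptional sets, and Section \ref{sec:outer} derives Stull's outer measure criterion for optimal oracles from Lemma \ref{lem:coding}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $r$ ranges over the positive integers, logarithms are in base $2$, and $B_\rho(x)$ is the open ball of radius $\rho$ about $x$. Constants implied by $O(\cdot)$ do not depend on $r$.

\subsection{Classical Dimension}\label{ssec:classical}

For a dyadic cube $I\subseteq\R^k$, let $|I|$ be its side length, and let $3I$ be the concentric closed cube of side $3|I|$. If $F\subseteq\R^k$ and $t>\dim_H(F)$, then for each $j\geq1$ there is a cover of $F$ by dyadic cubes with $\sum|I|^t\leq2^{-j}$. The union of these covers is a family $\mathcal I$ such that $\sum_{I\in\mathcal I}|I|^t<\infty$ and every point of $F$ lies in arbitrarily small members of $\mathcal I$. We call such a family a \textit{fine $t$-cover} of $F$.

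For $0<s<1$, the constant $c_s=\int_0^\pi|\cos\phi|^{-s}\,d\phi$ is finite. Writing $y\in\R^2$ in polar coordinates gives Kaufman's identity
\begin{equation}\label{eq:kaufman}
\int_0^\pi|p_\phi y|^{-s}\,d\phi=c_s|y|^{-s}.
\end{equation}

\subsection{Algorithmic Information Theory}

Let $K^A(q)$ be the prefix-free Kolmogorov complexity of $q\in\Q^n$ relative to an oracle $A\subseteq\N$. A superscript $A,B$ refers to the join of $A$ and $B$. For $x\in\R^n$, put
\[
K^A_r(x)=\min\{K^A(q):q\in\Q^n\cap B_{2^{-r}}(x)\},\qquad
\dim^A(x)=\liminf_{r\to\infty}\frac{K^A_r(x)}{r}.
\]

We use two textbook facts \cite[Chapter 3]{DowHir10}. \textit{Kraft's inequality} states that $\sum_q2^{-K^A(q)}\leq1$. Its converse, the \textit{Kraft--Chaitin theorem}, states that if an oracle $X$ computes a list of pairs $(l_i,q_i)\in\N\times\Q^n$ with $\sum_i2^{-l_i}\leq1$, then $K^X(q_i)-l_i$ is bounded above.

Suppose that $w:\Q^n\to[0,\infty)$ has finite sum $W$, and let the oracle $B$ list the pairs $(\lceil\log(W/w(q))\rceil,q)$ with $w(q)>0$. By the Kraft--Chaitin theorem, for every $A$ there is a constant $c$ such that
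\begin{equation}\label{eq:kc}
w(q)\leq c\,2^{-K^{A,B}(q)}\quad\text{for all }q\in\Q^n.
\end{equation}
We will use this in the following form.

\begin{lem}\label{lem:coding}
For every oracle $A$ and every finite Borel measure $\nu$ on $\R^n$, there are an oracle $B$ and a constant $c$ such that, for all $x\in\R^n$ and all $r$,
\[
\nu(B_{2^{1-r}}(x))\leq c\,r^2\,2^{-K^{A,B}_r(x)}.
\]
\end{lem}
\begin{proof}
Let $\Gamma_r=n^{-1}2^{-r}\Z^n$. The balls of radius $3\cdot2^{-r}$ centered on $\Gamma_r$ have overlap bounded independently of $r$, so the function
\[
w(q)=\sum_{r\,:\,q\in\Gamma_r}r^{-2}\,\nu(B_{3\cdot2^{-r}}(q))
\]
has finite sum. Take $B$ and $c$ as in (\ref{eq:kc}). Given $x$ and $r$, choose $q\in\Gamma_r\cap B_{2^{-r}}(x)$. Then $\nu(B_{2^{1-r}}(x))\leq r^2w(q)$ and $K^{A,B}(q)\geq K^{A,B}_r(x)$, so (\ref{eq:kc}) gives the claim.
\end{proof}

\section{Optimal Hausdorff Oracles}\label{sec:optimal}

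\begin{defn}[Stull \cite{Stull22}]\label{def:optimal}
A Hausdorff oracle $A$ for $E\subseteq\R^n$ is \emph{optimal} if, for each oracle $B$ and each $\delta>0$, some $x\in E$ satisfies both
\[
\dim^{A,B}(x)\geq\dim_H(E)-\delta
\]
and, for all sufficiently large $r$,
\[
K^{A,B}_r(x)\geq K^A_r(x)-\delta r.
\]
\end{defn}

To an oracle $A$ we attach the measure $\mu$ on $\R^n$ given by
\begin{equation}\label{eq:mu}
\mu(S)=\sum_{q\in S\cap\Q^n}2^{-K^A(q)}.
\end{equation}
It gives positive mass to every rational point, and $\mu(\R^n)\leq1$ by Kraft's inequality. It may give no mass at all to $E$. The next lemma lets us use it as a Frostman measure for $E$ nonetheless.

\begin{lem}\label{lem:frostman}
Let $A$ be an optimal Hausdorff oracle for $E\subseteq\R^n$, let $0<s<\dim_H(E)$, and let $\ve>0$. If $h:\Q^n\to[0,\infty]$ is $\mu$-integrable, then there are $x\in E$ and points $q_r\in\Q^n\cap B_{2^{-r}}(x)$ such that
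\[
\int|z-x|^{-s}\,d\mu(z)<\infty\qquad\text{and}\qquad h(q_r)=O(2^{\ve r}).
\]
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:coding} to the finite measure $\nu=(1+h)\mu$ to obtain $B$ and $c$. Choose $\delta\in(0,\ve)$ with $s+2\delta<\dim_H(E)$, and let $x\in E$ be given by Definition \ref{def:optimal} for $B$ and $\delta$.

Since $\mu\leq\nu$ and $\dim^{A,B}(x)>s+\delta$, we have $\mu(B_{2^{1-r}}(x))=O(r^22^{-(s+\delta)r})$. Hence
\[
\int|z-x|^{-s}\,d\mu(z)\leq1+\sum_r2^{sr}\mu(B_{2^{1-r}}(x))<\infty.
\]
Let $q_r$ attain the minimum defining $K^A_r(x)$. For all large $r$,
\[
h(q_r)\leq\frac{\nu(\{q_r\})}{\mu(\{q_r\})}
\leq c\,r^2\,2^{K^A_r(x)-K^{A,B}_r(x)}
\leq c\,r^2\,2^{\delta r}=O(2^{\ve r}).\qedhere
\]
\end{proof}

\section{Marstrand's Projection Theorem}\label{sec:marstrand}

\begin{thm}[Stull \cite{Stull22}]\label{thm:main}
If $E\subseteq\R^2$ has an optimal Hausdorff oracle, then
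\[
\dim_H(p_\theta E)=\min\{\dim_H(E),1\}
\]
for almost every $\theta\in[0,\pi]$.
\end{thm}
\begin{proof}
Each $p_\theta$ is a Lipschitz map into $\R$, so only the lower bound needs proof, and we may assume that $\dim_H(E)>0$. Let $A$ be optimal for $E$, and define $\mu$ by (\ref{eq:mu}).

\medskip
\noindent\textit{Step 1: the direction.} For $q\in\Q^2$, consider the mass of a strip through $q$ and its integral over all directions,
\[
f_r(q,\theta)=\mu\{z:|p_\theta(z-q)|\leq3\cdot2^{-r}\},\qquad
g_r(q)=\int_0^\pi f_r(q,\phi)\,d\phi.
\]
Both are finite, and both are positive because $\mu(\{q\})>0$. Put
\[
u_\theta(q)=\sum_r\frac{f_r(q,\theta)}{r^2g_r(q)}.
\]
By Tonelli's theorem, $\int_0^\pi\!\int u_\theta\,d\mu\,d\theta=\mu(\R^2)\sum_rr^{-2}<\infty$. Thus $u_\theta$ is $\mu$-integrable for almost every $\theta$. Fix any such $\theta$, and let
\[
0<s<\min\{\dim_H(E),1\},\qquad t>\dim_H(p_\theta E),\qquad\ve>0.
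\]
It suffices to show that $t\geq s-2\ve$.

\medskip
\noindent\textit{Step 2: the point.} Let $\mathcal I$ be a fine $t$-cover of $p_\theta E$. For $I\in\mathcal I$, the strip $T_I=p_\theta^{-1}(3I)$ contains rational points, so $\mu(T_I)>0$. Put
\[
v=\sum_{I\in\mathcal I}\frac{|I|^t}{\mu(T_I)}\,\mathbf 1_{T_I}.
\]
Then $\int v\,d\mu=\sum_I|I|^t<\infty$. Let $x\in E$ and $(q_r)$ be given by Lemma \ref{lem:frostman} for $s$, $\ve$ and $h=u_\theta+v$.

\medskip
\noindent\textit{Step 3: the product.} For infinitely many $r$, the point $p_\theta x$ lies in some $I\in\mathcal I$ with $|I|=2^{-r}$. For these $r$ we have $q_r\in T_I$, since $|q_r-x|<2^{-r}$, and so $\mu(T_I)\leq f_r(q_r,\theta)$. Keeping one term of each sum gives
\begin{equation}\label{eq:product}
u_\theta(q_r)\,v(q_r)\geq
\frac{f_r(q_r,\theta)}{r^2g_r(q_r)}\cdot\frac{2^{-tr}}{f_r(q_r,\theta)}
=\frac{2^{-tr}}{r^2g_r(q_r)}.
\end{equation}
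To bound $g_r(q_r)$, note that $|p_\phi(z-q_r)|\leq3\cdot2^{-r}$ implies $|p_\phi(z-x)|\leq4\cdot2^{-r}$. By Markov's inequality, Tonelli's theorem and (\ref{eq:kaufman}),
\begin{equation}\label{eq:average}
\begin{split}
g_r(q_r)&\leq(4\cdot2^{-r})^s\int\!\!\int_0^\pi|p_\phi(z-x)|^{-s}\,d\phi\,d\mu(z)\\
&=4^sc_s\,2^{-sr}\int|z-x|^{-s}\,d\mu(z)=O(2^{-sr}).
\end{split}
\end{equation}
The left side of (\ref{eq:product}) is at most $h(q_r)^2=O(2^{2\ve r})$. Therefore $2^{-tr}=O(r^22^{(2\ve-s)r})$ along infinitely many $r$, and so $t\geq s-2\ve$.
\end{proof}

\subsection{Generalization to $k$-planes and exceptional sets}\label{ssec:general}

The only geometric property of Lebesgue measure on the directions used above is (\ref{eq:kaufman}). Treating all measures with such a bound at once gives the following theorem, due to Fiedler and Stull \cite{FieStu24} for $n=2$ and to Fiedler and Jing \cite{FieJin26} in general. Here $G(n,k)$ is the Grassmannian of $k$-dimensional subspaces of $\R^n$, and $p_V$ is the orthogonal projection onto $V$.

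\begin{thm}\label{thm:exceptional}
Let $1\leq k<n$, let $E\subseteq\R^n$ have an optimal Hausdorff oracle, and let $0<a\leq\min\{\dim_H(E),k\}$. Then
\[
\dim_H\{V\in G(n,k):\dim_H(p_VE)<a\}\leq k(n-k-1)+a.
\]
\end{thm}
\begin{proof}
Put $\ell=k(n-k-1)$ and fix $0<s<a$. By countable stability, it is enough to show that $\dim_H(p_VE)\geq s$ for all $V$ outside a set of dimension at most $\ell+s$. Let $\mathcal M$ be the set of nonzero Borel measures $\sigma$ on $G(n,k)$ such that
\begin{equation}\label{eq:transverse}
\int|p_Vy|^{-s}\,d\sigma(V)\leq|y|^{-s}\quad\text{for all }y\neq0.
\end{equation}
Each of them has mass at most $1$, since $|p_Vy|\leq|y|$.

We recall the classical fact \cite{Kaufman68, Mattila75} that every Borel set $Z\subseteq G(n,k)$ with $\dim_H(Z)>\ell+s$ carries a member of $\mathcal M$. Indeed, Frostman's lemma \cite[Chapter 8]{Mattila95} gives $\tau>\ell+s$ and a nonzero measure $\sigma$ on $Z$ for which balls of radius $\rho$ have mass at most $\rho^\tau$. If $|y|=1$ and $|p_Vy|\leq\rho$, then a rotation through an angle $O(\rho)$ moves $V$ into $y^\perp$. The $k$-dimensional subspaces of $y^\perp$ form a compact manifold of dimension $\ell$. So $\{V:|p_Vy|\leq\rho\}$ is covered by $O(\rho^{-\ell})$ balls of radius $\rho$ and has $\sigma$-measure $O(\rho^{\tau-\ell})$, uniformly in $y$ and $\rho\leq1$. Summing over dyadic $\rho$ shows that a multiple of $\sigma$ satisfies (\ref{eq:transverse}). In particular $\mathcal M\neq\emptyset$, because $\ell+s<k(n-k)$.

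Now define $u_V$ as in Step 1, using
\[
f_r(q,V)=\mu\{z:|p_V(z-q)|\leq3k2^{-r}\},\qquad
g_r(q)=\sup_{\sigma\in\mathcal M}\int f_r(q,V)\,d\sigma(V).
\]
Note that $0<g_r(q)\leq1$. By Tonelli's theorem, the Borel set $Z=\{V:\int u_V\,d\mu=\infty\}$ is null for every $\sigma\in\mathcal M$. Hence $\dim_H(Z)\leq\ell+s$.

Let $V\notin Z$, $t>\dim_H(p_VE)$ and $\ve>0$. Choose $v$, $x$ and $(q_r)$ as in Step 2, with dyadic cubes in $V\cong\R^k$. Since $3I$ has diameter at most $3k|I|$, inequality (\ref{eq:product}) again holds for infinitely many $r$. The computation (\ref{eq:average}), with (\ref{eq:transverse}) in place of (\ref{eq:kaufman}), is uniform in $\sigma$ and gives
\[
g_r(q_r)\leq(3k+1)^s\,2^{-sr}\int|z-x|^{-s}\,d\mu(z)=O(2^{-sr}).
\]
As before, $t\geq s-2\ve$. Thus $\dim_H(p_VE)\geq s$.
\end{proof}

For $a<k$ the bound is less than the dimension $k(n-k)$ of $G(n,k)$. Letting $a$ increase to $\min\{\dim_H(E),k\}$ along a sequence, we see that $\dim_H(p_VE)=\min\{\dim_H(E),k\}$ for almost every $V$.

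\section{Outer Measures and Optimal Oracles}\label{sec:outer}

Stull's principal source of sets to which Theorem \ref{thm:main} applies is the following criterion. The proof below is his argument from Kraft's inequality, shortened by Lemma \ref{lem:coding}. Unlike the preceding proofs, it uses the point-to-set principle. We write $\mathcal H^s$ for $s$-dimensional Hausdorff measure, and $\lambda\ll\lambda'$ if every $\lambda'$-null set is $\lambda$-null.

\begin{thm}[Stull \cite{Stull22}]
Let $E\subseteq\R^n$ have Hausdorff dimension $s$, and let $\lambda$ be a metric outer measure with $0<\lambda(E)<\infty$. Each of the following conditions implies that $E$ has an optimal Hausdorff oracle.
\begin{enumerate}
\item $\lambda\ll\mathcal H^{s-\delta}$ for all $\delta>0$.
\item $\mathcal H^s\ll\lambda$ and $\mathcal H^s(E)>0$.
\end{enumerate}
\end{thm}
\begin{proof}
Borel sets are $\lambda$-measurable, so $\nu(S)=\lambda(E\cap S)$ defines a finite Borel measure. Let $A$ be the join of a Hausdorff oracle for $E$ with the oracle that Lemma \ref{lem:coding} provides for $\nu$. By (\ref{eq:p2s}), $A$ is still a Hausdorff oracle for $E$.

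Given $B$ and $\delta>0$, let $N_r=\{x\in E:K^{A,B}_r(x)<K^A_r(x)-\delta r\}$. If $x\in N_r$ and $q$ attains $K^{A,B}_r(x)$, then $x\in B_{2^{-r}}(q)$ and
\[
\nu(B_{2^{-r}}(q))\leq\nu(B_{2^{1-r}}(x))\leq c\,r^22^{-K^A_r(x)}\leq c\,r^22^{-\delta r}\,2^{-K^{A,B}(q)}.
\]
Summing over these $q$ gives $\lambda(N_r)\leq c\,r^22^{-\delta r}$, by Kraft's inequality. Hence $N=\limsup_rN_r$ is $\lambda$-null.

By (\ref{eq:p2s}), the set $L=\{x\in E:\dim^{A,B}(x)<s-\delta\}$ is empty or has Hausdorff dimension at most $s-\delta$. So $N\cup L$ is $\lambda$-null under the first condition, and $\mathcal H^s$-null under the second. In either case some point of $E$ lies outside $N\cup L$, and this point satisfies both requirements of Definition \ref{def:optimal}.
\end{proof}

\end{document}
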